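\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain} \newtheorem{Thm}{ }[section]
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ee}{{\mathbf e}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\title{The kernel of the twisted Petri map on curves of given gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f:C\to\PP^1$ be a generic cover of degree $k$ and genus $g$, in any
characteristic, and $E$ a generic vector bundle of rank $r$ on $C$. We show
that, for every line bundle $L$, the kernel of the twisted Petri map
$$H^0(C,E\otimes L)\otimes H^0(C,K\otimes E^*\otimes L^*)\to H^0(C,K)$$
consists only of the relations forced by the pencil. The map is injective for
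all $L$ exactly when $g\le 2kr-2$. For all $g,k,r$, the loci on which
$f_*(E\otimes L)$ has a given splitting type are smooth of the expected
dimension. In characteristic zero, injectivity holds on every curve of genus
$g\le 4r-2$, and this bound is optimal.

Mathematics Subject Classification: 14H60, 14H51.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge2$ over an algebraically
closed field $\Bbbk$, with canonical bundle $K$. A vector bundle $E$ of rank
$r$ and degree $d$ on $C$ determines the twisted Brill-Noether loci
$$B^m_\ell(E)=\{L\in\Pic^\ell(C)\mid h^0(E\otimes L)\ge m\}.$$
Throughout, we write $V=E\otimes L$ and $V'=K\otimes V^*$, and
$\langle\ ,\ \rangle:V\otimes V'\to K$ is the natural pairing. For
$m>\max(0,\chi(V))$, the expected dimension of $B^m_\ell(E)$ is
$\rho=g-m(m-\chi(V))$. Its local structure is governed by the twisted Petri map
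$$P_E(L):H^0(V)\otimes H^0(V')\to H^0(K),\qquad
s\otimes s'\mapsto\langle s,s'\rangle .$$
If this map is injective for all $L$, then $B^m_\ell(E)$ has dimension $\rho$
and is smooth away from $B^{m+1}_\ell(E)$.

For $E=\cO$ and $C$ generic, injectivity is the theorem of Gieseker \cite{Gi};
the curves for which it holds are called Petri curves. In higher rank, the
twisted loci are non-empty for $\rho\ge0$ and connected for $\rho>0$, by work
of Ghione and Lazarsfeld \cite{Gh,La1}. Teixidor i Bigas \cite{T} proved that
$P_E(L)$ is injective for every $L$ when both $C$ and $E$ are generic. The
analogue with $L$ replaced by a stable bundle of higher rank is false; see
\cite{HHN}, which also surveys the subject.

Here we determine the kernel of $P_E(L)$ on a generic curve of any gonality.
Let $f:C\to\PP^1$ have degree $k\ge2$, put $H=f^*\cO(1)$ and let $h_0,h_1$ be a
basis of the pencil. If $s\in H^0(V\otimes H^*)$ and
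$s'\in H^0(V'\otimes H^*)$, then
\begin{equation}\label{koszul}
h_0s\otimes h_1s'-h_1s\otimes h_0s'
\end{equation}
lies in the kernel. These relations disappear when $P_E(L)$ is factored through
the map
$$\Pi_E(L):H^0(\PP^1,f_*V\otimes f_*V')\to H^0(\PP^1,f_*K)=H^0(K)$$
induced by the pairing. We show that there are no other relations.

\begin{Thm}\label{main} {\bf Theorem.}
Let $g,k\ge2$, $r\ge1$ and $d$ be integers. Let $f:C\to\PP^1$ be a generic
cover of degree $k$ and genus $g$, and $E$ a generic vector bundle of rank $r$
and degree $d$ on $C$.

a) The map $\Pi_E(L)$ is injective for every line bundle $L$.

b) For every $L$, formula \eqref{koszul} defines an isomorphism
$$H^0(E\otimes L\otimes H^*)\otimes H^0(K\otimes E^*\otimes L^*\otimes H^*)
\ \cong\ \ker P_E(L).$$

c) The map $P_E(L)$ is injective for every $L$ if and only if $g\le 2kr-2$.
\end{Thm}

The characteristic is arbitrary. When it is positive, a generic cover means a
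generic point of a suitable component of the space of separable covers. Taking
$k$ large in c) gives back the theorem of \cite{T}.

Part a) also describes the twisted loci in the range where $P_E(L)$ has a
kernel. For $\ee=(e_1\ge\dots\ge e_{kr})$, write $\cO(\ee)=\bigoplus\cO(e_i)$ and
$$u(\ee)=h^1(\End\cO(\ee))=\sum_{i,j}\max(0,e_i-e_j-1).$$

\begin{Thm}\label{split} {\bf Corollary.}
Let $f$ and $E$ be as in \ref{main}, and assume that $\chi(\cO(\ee))=\chi(V)$
for $L$ of degree $\ell$. The locus
$$\Sigma_\ee(E)=\{L\in\Pic^\ell(C)\mid f_*(E\otimes L)\cong\cO(\ee)\}$$
is non-empty if and only if $u(\ee)\le g$. It is then smooth of pure dimension
$g-u(\ee)$.
\end{Thm}

As $B^m_\ell(E)$ is the union of the $\Sigma_\ee(E)$ with $h^0(\cO(\ee))\ge m$,
its dimension is that of a classical Brill-Noether locus on a generic cover of
degree $kr$. The latter was computed by Pflueger and Jensen--Ranganathan
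\cite{Pf,JR}. For $r=1$, \ref{main} a) and \ref{split} are due to H. Larson
\cite{L1}; see also \cite{CPJ}, \cite{LLV} for arbitrary characteristic, and
\cite{Ag} for totally ramified covers. The irreducibility of splitting loci of
positive dimension, proved for $r=1$ in \cite{LLV}, is not addressed here.

One may ask whether the genericity of the curve can be dropped in \ref{main} c).
For large $k$ it cannot (see \ref{example}). The bound for $k=2$, however, is
valid on all curves.

\begin{Thm}\label{all} {\bf Theorem.}
Assume that $\Bbbk$ has characteristic zero. Let $C$ be any curve of genus
$g\ge2$ and gonality $k$, and $E$ a generic vector bundle of rank $r$ and degree
$d$. Then $P_E(L)$ is injective for every $L$ in each of the following cases:

a) $C$ is a Petri curve;

b) $g\le 4r-2$;

c) $g\le (r-1)\min(k,r+2)+1$.
\end{Thm}

The bound in b) is optimal for every $r$ and $d$, by \ref{main} c) with $k=2$.
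Case a) is close to earlier results on Petri curves by Hirschowitz \cite{Hi}
(irreducibility of the twisted loci) and Brivio \cite{Br} (singularities of
theta divisors).

We prove \ref{main} by degenerating to a chain of elliptic curves whose nodes
differ by $k$-torsion, as in \cite{L1,LLV}. Following \cite{EH} and \cite{T}, we
compare the orders of an element of the kernel on the two sides of each node.
The bundle $E$ is made to degenerate so that it acquires a complete flag at
every node. This divides each order of vanishing into $r$ steps, and is the
reason why $k$ gets replaced by $kr$. It then suffices to look at one component,
on which the element has smallest valuation; this step is in the spirit of
\cite{JP}.

\section{Preliminaries on elliptic curves and chains}

Put $N=kr$. Let $X$ be an elliptic curve with points $P,Q$ such that
$T=\cO(Q-P)$ has order exactly $k$. Such points exist on any ordinary elliptic
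curve. Let $f$ be a function on $X$ with divisor $kQ-kP$.

A \emph{flagged bundle} is a bundle $V$ of rank $r$ on $X$ with complete flags in
its fibers at $P$ and $Q$. Choose a frame $\epsilon_0,\dots,\epsilon_{r-1}$ near
$\{P,Q\}$ whose initial segments give the flag at $P$ and whose final segments
give the flag at $Q$.

\begin{Thm}\label{orders} {\bf Definition.}
The orders of a rational section $s=\sum h_j\epsilon_j$ of $V$ are
$$o_P(s)=\min_j(r\ord_Ph_j-j),\qquad o_Q(s)=\min_j(r\ord_Qh_j+j).$$
For a rational section $s'$ of $V'$, we say that $o_P(s')\ge1-a$ when
$\Res_P\langle s,s'\rangle=0$ for all $s$ with $o_P(s)\ge a$, and likewise at
$Q$. We denote by $V(a,b)$ the bundle that agrees with $V$ away from $P,Q$ and
whose sections satisfy $o_P\ge a$, $o_Q\ge b$.
\end{Thm}

Thus $V=V(1-r,0)$. Raising $a$ or $b$ by one lowers the degree by one, and
raising it by $r$ twists by $-P$ or $-Q$. In particular each $V(a,b)$ is again
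flagged. The sections of $K\otimes V(a,b)^*$ are those of $V'$ with $o_P\ge1-a$,
$o_Q\ge1-b$. At either point,
\begin{equation}\label{res}
\Res\langle s,s'\rangle=0\ \text{ if }o(s)+o(s')>0,\qquad
\Res\langle s,s'\rangle\ne0\ \text{ if }o(s)+o(s')=0.
\end{equation}

Let $M,M'$ be the spaces of sections of $V,V'$ on $X-\{P,Q\}$. They are free of
rank $N$ over $A=\Bbbk[f,f^{-1}]$. As $Q$ is the only zero of $f$, the space
$M\otimes_A\Bbbk((f))$ is the space of formal Laurent sections of $V$ at $Q$. So
$M\otimes_AM'$ embeds in the tensor product over $\Bbbk((f))$ of the spaces of
Laurent sections of $V$ and $V'$. We say that $o_Q(\kappa)\ge l$ if the image of
$\kappa$ there is a sum of tensors $s\otimes s'$ with $o_Q(s)+o_Q(s')\ge l$.

Suppose that $s_1,\dots,s_N$ have orders at $Q$ that are distinct modulo $N$.
They form a basis over $\Bbbk((f))$, and the order of a linear combination is the
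least order of its terms. Rewriting any tensor in this basis gives
\begin{equation}\label{min}
o_Q\Big(\sum s_p\otimes s'_p\Big)=\min_p\big(o_Q(s_p)+o_Q(s'_p)\big).
\end{equation}
The same definition and formula apply at $P$, with $1/f$ in place of $f$.

\begin{Thm}\label{generic} {\bf Lemma.}
Let $E$ be a generic flagged bundle on $X$ of rank $r$ and any degree, $L$ any
line bundle and $V=E\otimes L$. Call $(a,b)$ special if $H^0(V(a,b))$ and
$H^0(K\otimes V(a,b)^*)$ are both non-zero.

a) If $(a,b)$ is special and $s,s'$ are non-zero elements of these two spaces,
then $\langle s,s'\rangle\ne0$.

b) All special pairs have the same value of $a$ modulo $N$.
\end{Thm}

\begin{proof}
Flagged bundles of given rank and degree form an irreducible stack, and
$E\mapsto E(a,b)$ is an isomorphism between two such stacks. Up to twist there
are finitely many $E(a,b)$, so we may take all of them to be generic. By
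\cite{At} they are then semistable, and those of degree zero are direct sums of
$r$ generic line bundles.

Twisting $L$ by a multiple of $Q$ only shifts $b$, so assume $\deg L=0$. Write
$E^a$ for the bundle $E(a,b)$ of degree zero. If $(a,b)$ is special,
semistability gives $E(a,b)=E^a$, and exactly one summand of $E^a\otimes L$ is
trivial. Both $s$ and $s'$ come from that summand, which proves a).

Since $E^{a+r}=E^a\otimes T$, we have $E^{a+N}\cong E^a$. For b), it is thus
enough to show that $\Hom(E^a,E^{a'})=0$ when $0<a'-a<N$. These are finitely
many open conditions, which we may check one at a time. Write
$E^a=\bigoplus L_p$ and $a'=a+lr+c$, with $0\le l<k$ and $0\le c<r$. Fix $p$ and
put
$$W=E^{a+lr}\otimes L_p^*=\bigoplus_qL_q\otimes L_p^*\otimes T^l.$$
We need $H^0(E^{a'}\otimes L_p^*)=0$. If $c=0$, this space is $H^0(W)$, which
vanishes because the $L_q$ are generic and $T^l\not\cong\cO$.

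Assume $c>0$, and consider the maps of $r$-dimensional spaces
$$\phi_Q:H^0(W(Q))\to W(Q)_{|Q},\qquad \phi_P:H^0(W(Q))\to W_{|P}.$$
The space in question is $\phi_Q^{-1}(U_Q)\cap\phi_P^{-1}(U_P)$, where $U_Q$ and
$U_P$ are members of the generic flags, of dimensions $c$ and $r-c$. The kernels
of the two maps are $H^0(W)$ and $H^0(W\otimes T)$, whose dimensions add up to at
most one. So one map is bijective and the other has corank at most one. As $U_Q$
and $U_P$ are generic and non-zero, their preimages have dimensions $c$ and
$r-c$. The preimage under the bijective map is a generic subspace, so the
intersection is zero.
\end{proof}

\begin{Thm}\label{elliptic} {\bf Proposition.}
Let $V$ be as in \ref{generic}. If $\kappa\in M\otimes_AM'$ is non-zero,
$o_P(\kappa)\ge1$ and $o_Q(\kappa)\ge0$, then the image of $\kappa$ under the
pairing is a non-zero differential.
\end{Thm}

\begin{proof}
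For each integer $a$, choose $s_a\in M$ with $o_P(s_a)=a$ and $o_Q(s_a)$ as large
as possible. We can take $s_{a+N}=s_a/f$. The numbers $o_Q(s_a)$ are distinct: if
they agreed for $a<a'$, subtracting a multiple of $s_{a'}$ from $s_a$ would
contradict maximality. The $s_a$ span $M$. Indeed, subtracting a multiple of some
$s_a$ from a non-zero section raises $o_P$ without lowering $o_Q$, and
$H^0(V(a,b))=0$ for $b$ fixed and $a$ large.

We may therefore write $\kappa=\sum_{a=0}^{N-1}s_a\otimes s'_a$ with
$s'_a\in M'$, and \eqref{min} applies at both points. Every non-zero term
satisfies
$$o_P(s_a)+o_P(s'_a)\ge1,\qquad o_Q(s_a)+o_Q(s'_a)\ge0.$$
The differential $\langle s_a,s'_a\rangle$ is regular away from $P,Q$. By
\eqref{res} and the residue theorem, the second inequality is strict. Putting
$b=o_Q(s_a)$, we get $s_a\in H^0(V(a,b))$ and $s'_a\in H^0(K\otimes V(a,b)^*)$.
By \ref{generic} b), only one term is non-zero. By \ref{generic} a), its image is
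non-zero.
\end{proof}

Now take $g$ triples $(C_i,P_i,Q_i)$ like $(X,P,Q)$, and form a chain $C_0$ by
identifying $Q_i$ with $P_{i+1}$. Let $R=\Bbbk[[t]]$.

\begin{Thm}\label{family} {\bf Lemma.}
There is a family $\cC$ over $R$ with special fiber $C_0$, smooth generic fiber
$C$ and sections $P,Q$ through $P_1,Q_g$, together with a separable function $f$
on $C$ with divisor $kQ-kP$, such that the following hold.

a) The $i$-th node has equation $xy=t^{rn_i}$ with $n_i>0$, where $x$ and $y$
restrict to local coordinates on $C_i$ and $C_{i+1}$.

b) Put $\nu_i=n_1+\dots+n_{i-1}$. Then $f_i=t^{-N\nu_i}f$ is a morphism
$\cC\to\PP^1_R$. It maps $C_j$ to $\infty$ for $j<i$ and to $0$ for $j>i$, and has
divisor $kQ_i-kP_i$ on $C_i$. At the $i$-th node it is a unit times $x^k$.
\end{Thm}

\begin{proof}
The versal deformation of $(C_0,P_1,Q_g)$ has a smooth base of dimension $3g-1$
and a regular total space. Let $\tau_i$ be the parameter that smooths the $i$-th
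node. Over $\tau_i=0$ the curve breaks into two Cartier divisors; let $\Delta_i$
be the one that meets $Q$. The line bundle $\cO(k(Q-P+\sum\Delta_i))$ is trivial
on $C_0$. It gives a section of the relative Jacobian, whose zero locus $Z$ is
defined by $g$ equations. So each component of $Z$ has dimension at least $2g-1$.

On the other hand, $Z\cap\{\tau_1=\dots=\tau_{g-1}=0\}$ has dimension $g$, as an
elliptic curve with a $k$-torsion point depends on one parameter. Hence no
$\tau_i$ vanishes on a component of $Z$. Choose a formal arc in $Z$ through the
origin on which no $\tau_i$ vanishes identically, and compose it with
$t\mapsto t^r$. This gives a), and a function $f$ on $\cC$ with divisor
$k(Q-P+\sum\Delta_i)$.

The local equation of $\Delta_i$ is $1$ before the $i$-th node, $x$ at that node
and $t^{rn_i}$ after it. So the zeros and poles of $f_i$ are disjoint, and b)
follows. The restriction of $f_i$ to $C_i$ is not a proper power, because
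$Q_i-P_i$ has order exactly $k$. It is therefore separable, and so is $f$.
\end{proof}

It remains to construct the bundle. Choose flagged bundles $E_i$ on the $C_i$ as
in \ref{generic}, with degrees adding up to $d$. Let $\cC^\circ$ be the complement
of the nodes in $\cC$, and $\epsilon_0,\dots,\epsilon_{r-1}$ the standard basis
of $\cO_C^r$. Extend $\cO_C^r$ to a bundle $\mathcal F$ on $\cC^\circ$ by taking
\begin{equation}\label{frame}
t^{-j\nu_i}\epsilon_j,\qquad 0\le j<r,
\end{equation}
as a frame along $C_i$. Identify the restriction of this frame to $C_i$ with a
frame of $E_i$ near $\{P_i,Q_i\}$ adapted to the flags, as in \ref{orders}. Then
$E_i$ becomes a subsheaf of $\cO(D_i)^r$ for some divisor $D_i$, and both $D_i$
and the torsion quotient are supported away from $P_i,Q_i$.

Lift $\sum D_i$ to a divisor $D$ finite and flat over $R$. The torsion quotients
lift to a quotient of $\mathcal F(D)$ finite and flat over $R$, since Quot
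schemes of points on a smooth curve are smooth. Let $\mathcal E$ be the kernel.
It is a vector bundle on $\cC^\circ$ that restricts to the $E_i$ and agrees with
$\mathcal F$ around the nodes and the sections $P,Q$. Its generic fiber $E$ has
degree $d$.

\section{Orders at the nodes of a tensor in the kernel}

We keep $\cC$, $f$ and $\mathcal E$ as above. Let $L$ be a line bundle on the
geometric generic fiber, and $\kappa$ a non-zero section of $f_*V\otimes f_*V'$.
Replace $R$ by a finite extension over whose fraction field $\mathbb K$ both are
defined. Normalize the valuation by $v(t)=1$.

As $C_0$ is of compact type, $L$ extends to a line bundle $\mathcal L$ on $\cC$.
Put $\mathcal V=\mathcal E\otimes\mathcal L$,
$\mathcal V'=\omega_{\cC/R}\otimes\mathcal V^*$ and
$V_i=E_i\otimes\mathcal L_{|C_i}$.

The open set on which $f_i$ is a unit has fibers $C-\{P,Q\}$ and
$C_i-\{P_i,Q_i\}$. By \ref{family}, it is finite and flat over
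$A_i=R[f_i,f_i^{-1}]$. The sections of $\mathcal V$ and $\mathcal V'$ on it form
projective $A_i$-modules $M_i$ and $M'_i$. Choose $c_i\in\mathbb K$ such that
$\kappa/c_i$ lies in $M_i\otimes_{A_i}M'_i$ and has non-zero reduction
$\kappa_i$, and put $w_i=v(c_i)$. Then $\kappa_i$ is a tensor for $V_i$ of the
kind considered in \ref{elliptic}.

\begin{Thm}\label{nodes} {\bf Proposition.}

1) For $1\le i<g$,
$$o_{Q_i}(\kappa_i)\ge\frac{w_{i+1}-w_i}{n_i},\qquad
o_{P_{i+1}}(\kappa_{i+1})\ge\frac{w_i-w_{i+1}}{n_i}.$$

2) At the ends of the chain, $o_{P_1}(\kappa_1)\ge1$ and $o_{Q_g}(\kappa_g)\ge1$.
\end{Thm}

\begin{proof}
Write $n=n_i$ and let $\hat\cO=R[[x,y]]/(xy-t^{rn})$ be the complete local ring at
the node. For $l=l_0+qk$ with $0\le l_0<k$ and $q\in\mathbb Z$, put
$z_l=x^{l_0}f_i^q$. The elements $z_l$ for $l\ge0$ and $t^{-rnl}z_l$ for $l<0$ are
unit multiples of $x^l$ and $y^{-l}$. They reduce to a topological basis of
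$\Bbbk[[x,y]]/(xy)$, so they form a topological $R$-basis of $\hat\cO$. Hence
$\hat\cO[1/t]$ consists of the series $\sum a_lz_l$, $a_l\in\mathbb K$, for which
$v(a_l)$ and $v(a_l)+rnl$ are bounded below. It is free with basis
$z_0,\dots,z_{k-1}$ over the subring $\hat A$ of such series in $f_i$.

Trivialize $\mathcal L$ at the node. For $l\in\mathbb Z$ and $0\le j<r$, put
$$\sigma_{rl+j}=z_l\,t^{-j\nu_i}\epsilon_j,\qquad
\sigma'_{rl-j}=z_l\,t^{j\nu_i}\epsilon_j^*\,\frac{dx}{x}.$$
Multiplication by $f_i$ raises the indices by $N$. From \eqref{frame} and
$\nu_{i+1}=\nu_i+n$, we see that
\begin{itemize}
\item $\sigma_\lambda$ and $\sigma'_\lambda$ restrict on $C_i$ to Laurent
sections of order $\lambda$ at $Q_i$;
\item $t^{-n\lambda}\sigma_\lambda$ and $t^{-n\lambda}\sigma'_\lambda$ restrict on
$C_{i+1}$ to Laurent sections of order $-\lambda$ at $P_{i+1}$.
\end{itemize}
A section of $V$ on $C-\{P,Q\}$ has an expansion $\sum a_\lambda\sigma_\lambda$.
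Terms of distinct orders cannot cancel on $C_i$. So if the section lies in $M_i$,
all the $a_\lambda$ lie in $R$, and reducing them gives the expansion at $Q_i$ of
its restriction to $C_i$. The same holds for $M'_i$, and for $M_{i+1}$, $M'_{i+1}$
with the rescaled elements of the second item.

Taking tensor products over $\hat A$, we obtain an expansion
$$\kappa=\sum_{0\le\lambda<N}\ \sum_{\mu\in\mathbb Z}
a_{\lambda\mu}\,\sigma_\lambda\otimes\sigma'_\mu .$$
By the previous paragraph, the $a_{\lambda\mu}/c_i$ lie in $R$ and reduce to the
coefficients of the expansion of $\kappa_i$ at $Q_i$, which is non-zero. In the
same way, the $t^{n(\lambda+\mu)}a_{\lambda\mu}/c_{i+1}$ reduce to the
coefficients of $\kappa_{i+1}$ at $P_{i+1}$. Therefore
$$w_i=\min v(a_{\lambda\mu}),\qquad
w_{i+1}=\min\big(v(a_{\lambda\mu})+n(\lambda+\mu)\big).$$
By \eqref{min}, $o_{Q_i}(\kappa_i)=\lambda+\mu$ for some pair attaining the first
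minimum. For that pair, $w_{i+1}\le w_i+n(\lambda+\mu)$. Similarly,
$o_{P_{i+1}}(\kappa_{i+1})=-(\lambda+\mu)$ for some pair attaining the second
minimum, and for that pair $w_{i+1}\ge w_i+n(\lambda+\mu)$. This proves 1).

The map $f_1$ is finite and flat over the complement of the zero section in
$\PP^1_R$, so $f_{1*}\mathcal V\otimes f_{1*}\mathcal V'$ is locally free there.
Its section $\kappa/c_1$ is regular on the generic fiber and at the generic point
of the special fiber, hence everywhere. So $\kappa_1$ is a sum of tensors
$s\otimes s'$ with $s,s'$ regular at $P_1$. These satisfy $o_{P_1}(s)\ge1-r$ and
$o_{P_1}(s')\ge r$. At $Q_g$ the same argument gives the bounds $0$ and $1$. This
proves 2).
\end{proof}

\begin{proof}[Proof of \ref{main} a) and b)]
Suppose that $\kappa$ lies in the kernel of $\Pi_E(L)$. Then the pairing sends
every $\kappa_i$ to zero. Let $i$ be the first index for which $w_i$ is minimal.
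By \ref{nodes}, $o_{P_i}(\kappa_i)>0$ and $o_{Q_i}(\kappa_i)\ge0$. This
contradicts \ref{elliptic}. So a) holds on the geometric generic fiber of our
family.

Property a) is open in families of triples $(C,f,E)$. Indeed, $\ker\Pi_E(L)$ is
the space of sections of the kernel of the surjection of vector bundles
$f_*V\otimes f_*V'\to f_*K$, so its dimension is upper semicontinuous. Replacing
$L$ by $L\otimes H$ does not change it, so only finitely many of the proper
schemes $\Pic^\ell$ need be considered. The stack of bundles of rank $r$ and
degree $d$ is smooth over the space of covers, with irreducible fibers. Hence a)
holds for generic $f$ and $E$.

The equation of the diagonal in $\PP^1\times\PP^1$ gives an exact sequence
$$0\to (f_*V)(-1)\boxtimes (f_*V')(-1)\to f_*V\boxtimes f_*V'
\to f_*V\otimes f_*V'\to0 .$$
On global sections, the first map is \eqref{koszul}, and the second followed by
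$\Pi_E(L)$ is $P_E(L)$. So b) follows from a).
\end{proof}

\section{Existence of line bundles with given splitting type}

Let $\mathcal B$ be the stack of bundles on $\PP^1$ with the rank and degree of
$\cO(\ee)$. The bundles isomorphic to $\cO(\ee)$ form a smooth substack of
codimension $u=u(\ee)$. Its closure $\mathcal S$ consists of the $\cO(\ee')$ with
$e'_1+\dots+e'_j\ge e_1+\dots+e_j$ for all $j$. When $\chi(V)=\chi(\cO(\ee))$, we
have a map
$$\varphi:\Pic^\ell(C)\to\mathcal B,\qquad L\mapsto f_*(E\otimes L).$$
Its differential $H^1(f_*\cO_C)\to H^1(\End f_*V)$ is induced by the action of
$f_*\cO_C$ on $f_*V$. Duality for $f$ identifies $f_*V'$ with
$(f_*V)^*\otimes K_{\PP^1}$, and then the Serre dual of the differential is
$\Pi_E(L)$. So \ref{main} a) says that $\varphi$ is smooth for generic $f$ and $E$.

The next proof adapts the argument of H. Larson for $r=1$ \cite{L1,L2}.

\begin{Thm}\label{exist} {\bf Proposition.}
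If $u\le g$, the image of $\varphi$ meets $\mathcal S$, for every cover $f$ of
degree $k$ and every bundle $E$ of rank $r$.
\end{Thm}

\begin{proof}
Let $\mathcal B_n\subset\mathcal B$ be the open substack of bundles $G$ such that
$G(n)$ is globally generated. The canonical resolution
$$0\to H^0(G(n-1))\otimes\cO(-1)\to H^0(G(n))\otimes\cO\to G(n)\to0$$
presents $\mathcal B_n$ as the quotient of an open set in a space of pairs of
matrices by a product of two general linear groups. So the class of $\mathcal S$
in $\mathcal B_n$ is a polynomial of weight $u$ in the Chern classes of the two
bundles with fibers $H^0(G(n-1))$ and $H^0(G(n))$.

Define $\varphi$ using a Poincar\'e bundle trivial over a point of $C$. The
virtual bundle on $\Pic^\ell(C)$ with fibers
$H^0(V\otimes H^j)-H^1(V\otimes H^j)$ has total Chern class numerically equivalent
to $e^{-r\theta}$, for every $j$. For $r=1$ this is the classical formula for
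Picard bundles \cite[Chapter VII]{ACGH}, and in general one filters $E$ by line
bundles. So if the image of $\varphi$ lies in $\mathcal B_n$,
$$\varphi^*[\mathcal S]\equiv c\,(r\theta)^u,$$
where $c$ depends only on $\ee$ and $n$. In particular it is independent of the
genus. It suffices to show that $c\ne0$ for $n$ large.

Fix $q$ so large that every bundle in $\mathcal B$ with a summand of degree at
least $q$ lies in $\mathcal S$. Take a generic cover of degree $k$ and genus
$\tilde g\ge p=1+qN-\chi(\cO(\ee))$, and on it a generic bundle of rank $r$ and
appropriate degree. Let $\tilde\varphi$ be the corresponding map. By Porteous'
formula, as $(r\theta)^p/p!\ne0$, some $V\otimes H^{-q}$ on this curve has a
section. So $\tilde\varphi^{-1}(\mathcal S)$ is non-empty. As $\tilde\varphi$ is
smooth, $\tilde\varphi^*[\mathcal S]$ is a non-zero effective cycle. Hence $c>0$
once $\mathcal B_n$ contains the image of $\tilde\varphi$.
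\end{proof}

\begin{proof}[Proof of \ref{split} and \ref{main} c)]
As $\varphi$ is smooth, $\Sigma_\ee(E)$ is empty or smooth of pure codimension
$u$. If $u\le g$, the image of $\varphi$ is open and meets $\mathcal S$, so it
contains $\cO(\ee)$. This proves \ref{split}.

By \ref{main} b), $P_E(L)$ has a kernel exactly when the splitting type of $f_*V$
satisfies $e_1\ge1$ and $e_N\le-3$. In that case the pair $(e_1,e_N)$ contributes
at least $3$ to $u(\ee)$. For each other $e_j$, the pairs $(e_1,e_j)$ and
$(e_j,e_N)$ together contribute at least $2$. So $g\ge u(\ee)\ge2N-1$.

Conversely, assume $g\ge2N-1$. Choose $\ell$ such that $0\le\chi(V)\le r-1$, and
note that $r-1\le N-2$. The type $\ee=(1,0,\dots,0,-1,\dots,-1,-3)$ with $\chi(V)$
zeros has $\chi(\cO(\ee))=\chi(V)$ and $u(\ee)=2N-1$. It therefore occurs, and
$P_E(L)$ has a kernel for some $L$.
\end{proof}

\section{Curves that are not generic}

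In this section the characteristic is zero and $C$ is arbitrary. Let
$$\mu_V:H^0(V)\otimes H^0(V')\to H^0(V\otimes V')$$
be the multiplication map. The next lemma uses generic smoothness in the manner of
\cite{La2}.

\begin{Thm}\label{sard} {\bf Lemma.}
If $E$ is generic, then $\ker P_E(L)=\ker\mu_V$ for every $L$.
\end{Thm}

\begin{proof}
Let $U$ be a variety smooth over the stack of bundles. Only finitely many degrees
$\ell$ give a non-zero source for $\mu_V$. Divide each such $U\times\Pic^\ell(C)$
into finitely many smooth locally closed strata on which $h^0(V)$ is constant.
After shrinking $U$, all the strata are smooth over $U$. Then for each
$\xi\in H^1(\End E)$ there is $\eta\in H^1(\cO_C)$ such that all the sections of
$V$ extend in the direction $\xi+\eta\cdot\mathrm{id}$. By Serre duality,
$$\xi\cdot\mu_V(\kappa)+\eta\cdot P_E(L)(\kappa)=0\quad\text{for all }\kappa.$$
As $\xi$ is arbitrary, $P_E(L)(\kappa)=0$ implies $\mu_V(\kappa)=0$. The converse
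is clear.
\end{proof}

\begin{proof}[Proof of \ref{all}]
For a), we may assume $0\le d<r$. Fix $p\in C$ and let
$E_0=\cO^{r-d}\oplus\cO(p)^{\oplus d}$. The map $\mu_{E_0\otimes L}$ is a direct
sum of multiplication maps for pairs of line bundles $L_1,L_2$ whose product is
$K$, $K(-p)$ or $K(p)$. In the first two cases these are restrictions of classical
Petri maps. In the third, $p$ is a base point of $K(p)$, hence of $L_1$ or $L_2$,
and we are back in the first case. So $\mu_{E_0\otimes L}$ is injective for all
$L$. This property is open in $E$, by properness of $\Pic^\ell(C)$, and
\ref{sard} gives a).

For b) and c), suppose that $\kappa=\sum_{i=1}^ms_i\otimes s'_i$ is a non-zero
element of $\ker P_E(L)$, with $m$ minimal. Let $W,W'$ be the spans of the $s_i$
and of the $s'_i$. A pencil of square matrices has a singular member, so the
kernel meets $W\otimes W'$ only in the multiples of $\kappa$. Hence
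\begin{equation}\label{square}
g\ge m^2-1.
\end{equation}
Exchanging $V$ and $V'$ if necessary, assume $\chi(V)\le0$.

Let $G\subset V$ be the subsheaf generated by $W$, of rank $a$ and degree
$\alpha$, and let $S$ be the kernel of $W\otimes\cO\to G$. By \ref{sard}, the map
$(V')^*\to W\otimes\cO$ defined by $\kappa$ has image in $S$. As the $s'_i$ are
independent, no non-zero linear form on $W$ vanishes on $S$. So $1\le a<m$ and
$H^0(G^*)=0$. Also $H^0(S)=0$.

A globally generated bundle $B$ of rank $b$ on a curve is generated by $b+1$
sections, which gives a sequence $0\to B^*\to\cO^{b+1}\to\det B\to0$. Applying
this to $G$ and $S^*$, we get
\begin{equation}\label{det}
h^0(\det G)\ge\max(a,m-a)+1.
\end{equation}

We now count parameters, all dimensions being those of stacks. A generic $a$-tuple
in $W$ gives inclusions $\cO^a\subset G\subset V$. The bundles containing $\cO^a$
with colength $\alpha$ form an irreducible family of dimension $a\alpha$. Given
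$G$, the sheaf $V/G$ and the extension depend on
$$-\chi(V/G,V/G)-\chi(V/G,G)=r^2(g-1)+a\chi(V)-r\alpha$$
parameters. The choice of $L$ adds $g$. The map sending these data to
$E=V\otimes L^*$ has a target of dimension $r^2(g-1)$, and its fiber over our
generic $E$ has dimension at least $am$. Therefore
\begin{equation}\label{count}
g\ge(r-a)\alpha+am.
\end{equation}
This inequality is strict when $\alpha\le g$. Indeed, by \eqref{det}, the divisor
on which $\cO^a\to G$ degenerates is then not a generic effective divisor.

Put $k'=\min(k,r+2)$. By \eqref{det}, $\alpha\ge k'+a-1$. As $m\ge a+1$,
\eqref{count} gives
$$g\ge r(k'-1)+a(r+2-k')\ge(r-1)k'+2.$$
This proves c).

Now assume $g\le4r-2$. If $m\ge3$, then $\alpha\ge4$ by \eqref{det}, and
\eqref{count} gives $g\ge4r+a(m-4)$. This leaves only $m=3$, $a=2$. In that case
$g\ge8$ by \eqref{square}, so $r\ge3$. Then \eqref{count} forces $\alpha=4$ and is
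an equality. This is impossible, since $\alpha\le g$.

Finally, let $m=2$. Each of $W$ and $W'$ is then a pencil of sections of a line
subbundle. So non-zero elements $s\in W$ and $s'\in W'$ have zero divisors $D,D'$
of degrees $\delta,\delta'\ge2$. The differential $\omega=\langle s,s'\rangle$ is
non-zero, by minimality of $m$, and vanishes on $D+D'$. So $(\omega,D,D')$ depends
on at most $g$ parameters.

Let $V_0$ be the kernel of the surjection $s':V\to K(-D')$. The sheaf $V/\cO(D)$
is an extension of the torsion sheaf $K(-D')/\cO(D)$ by $V_0$, and $(V,s,s')$ is
recovered by pulling this extension back to $K(-D')$. Such triples therefore
depend on at most
$$g+(r-1)^2(g-1)+(r-1)(2g-2-\delta-\delta')=r^2(g-1)+1-(r-1)(\delta+\delta')$$
parameters. Add $g$ for $L$ and map to $E$ as before. The fiber has dimension at
least $\dim(W\times W')=4$, so $g\ge(r-1)(\delta+\delta')+3\ge4r-1$. This
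contradiction proves b).
\end{proof}

The last statement shows that, on arbitrary curves of large gonality, the bound
$2kr-2$ of \ref{main} must be lowered to about $kr$, as in \ref{all} c).

\begin{Thm}\label{example} {\bf Proposition.}
Given $\varepsilon>0$, for every large $r$ there is a curve of some genus $g$ and
gonality $k\le r$, with $g\le(1+\varepsilon)kr$, on which every bundle $E$ of rank
$r$ has a non-injective map $P_E(L)$.
\end{Thm}

\begin{proof}
Suppose that $C$ has a line bundle $L_1$ of degree $\delta$ with $h^0(L_1)>n$. By
the existence theorem \cite{Gh,La1}, there is $L_0$ such that $E\otimes L_0$ has a
section and $\chi(E\otimes L_0)\le r-g$. For $L=L_0\otimes L_1$ we get
$h^0(V)\ge n+1$ and $h^0(V')>g-r(\delta+1)$. So $h^0(V)h^0(V')>g$ as soon as
$g\ge(1+1/n)r(\delta+1)$.

Let $Y\subset\PP^n$ be a smooth complete intersection of $n-1$ hypersurfaces of
degree $n$. Its gonality is at least $(n-1)n^{n-2}$ \cite[Exercise 4.12]{La3}. Put
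$\delta=2n^{n-1}$, and let $C$ be a double cover of $Y$ of genus
$g=\lceil(1+1/n)r(\delta+1)\rceil$. For $r$ large, the Castelnuovo--Severi
inequality shows that every map $C\to\PP^1$ of degree at most $\delta$ factors
through $Y$. Hence $(1-1/n)\delta\le k\le\delta$. It remains to choose $n$ large in
terms of $\varepsilon$.
\end{proof}

\end{document}
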